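\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of instability for nearly \texorpdfstring{$G_2$}{G2}-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nearly $G_2$-structures are critical points of a normalization of the modified $G_2$-Laplacian co-flow. Lotay and Stein found a spectral obstruction to their stability, and proved that the round $7$-sphere has high index and that the structures coming from $3$-Sasakian geometry are unstable. We give short proofs of these results by factoring the velocity of the flow through the nearly $G_2$ equation and writing down eigenforms explicitly. The argument also raises the lower bound for the index of the round sphere from $7047$ to $18191$.
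\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Nearly \texorpdfstring{$G_2$}{G2}-structures and stability}
A geometric flow can be expected to find a special structure only if that structure attracts the nearby flow lines. This article is about a flow for which the best known examples fail that test.

Let $\varphi$ be a $G_2$-structure on a compact $7$-manifold $M$. Write $\psi=*\varphi$ for its dual $4$-form and set $\tau_0=\frac17\langle d\varphi,\psi\rangle$. The structure is \emph{co-closed} if $d\psi=0$, and \emph{nearly $G_2$} (n$G_2$) if $d\varphi=\tau_0\psi$ with $\tau_0$ a non-zero constant. The metric of an n$G_2$-structure is Einstein with positive scalar curvature, so one would like a flow of co-closed structures which produces them.

\subsection{The modified \texorpdfstring{$G_2$}{G2}-Laplacian co-flow}
The Laplacian co-flow goes back to \cite{KMT}, and Grigorian \cite{Gri} modified it to obtain short-time existence. Bedulli and Vezzoni \cite{BV} observed that rescaling destabilizes the n$G_2$ critical points of the modified flow. To remove this effect, Lotay and Stein \cite{LS} introduced the normalization
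\begin{equation}\label{eq:flow}
\frac{\partial\psi}{\partial t}=Q(\psi):=\Delta\psi+\tfrac12 d\big((5\gamma\kappa-7\tau_0)\varphi\big)+\tfrac52(1-\gamma)\kappa^2\psi,\qquad d\psi=0,
\end{equation}
with constants $\kappa\neq0$ and $\gamma>2$. We keep these assumptions throughout and abbreviate
\[
\beta=\tfrac52(\gamma-1)>\tfrac52 .
\]

\subsection{Main results}
We reprove the three theorems of \cite{LS} on the stability of \eqref{eq:flow}. The first is their criterion \cite[Theorem 1]{LS}.

\begin{theorem}\label{thm:criterion}
Let $d\varphi=\kappa\psi$. If $d*$ has an eigenvalue $\kappa\mu$ with $-\beta<\mu<-1$ on the exact forms in $\Omega^4_{27}$, then $\psi$ is a linearly unstable critical point of \eqref{eq:flow}. Its index is at least the total multiplicity of such eigenvalues.
\end{theorem}

The second strengthens \cite[Theorem 2]{LS}, whose proof gives the bound $7047$.

\begin{theorem}\label{thm:sphere}
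Give the unit sphere $S^7$ its standard n$G_2$-structure, and let $\kappa=4$. For each integer $n\geq0$, the number $-(n+6)$ is an eigenvalue of $d*$ on the exact forms in $\Omega^4_{27}$, with multiplicity at least
\[
m_n=\tfrac1{60}(n+1)(n+4)(n+5)(n+7)(n+8)(n+9).
\]
For every $\gamma>2$ the structure is unstable for \eqref{eq:flow}, with index at least $18191$.
\end{theorem}

The third is \cite[Theorem 4]{LS}. A $3$-Sasakian $7$-manifold carries two $3$-parameter families $\psi_\pm$ of co-closed $G_2$-structures, recalled in \S\ref{sec:3Sas}. For $\kappa>0$, each contains an n$G_2$-structure $\psi_\pm^\kappa$ with $\tau_0=\kappa$.

\begin{theorem}\label{thm:3Sas}
On every compact $3$-Sasakian $7$-manifold and for every $\kappa>0$, the critical point $\psi^\kappa_\pm$ of \eqref{eq:flow} is unstable, and its index within the family $\psi_\pm$ is exactly $1$.
\end{theorem}

\begin{remark}
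The paper \cite{LS} also deduces from \cite{KL} a convergence statement for a different flow, the normalized co-flow without Grigorian's modification. We neither use nor reprove that statement.
\end{remark}

\subsection{Summary}
In \S\ref{sec:prelim} we collect the $G_2$-geometry that we need, all of which is pointwise linear algebra.

In \S\ref{sec:stability} we show that $Q(\psi)$ is a first-order operator applied to $d\varphi-\kappa\psi$. At an n$G_2$-structure only the latter has to be differentiated, and Theorem \ref{thm:criterion} follows. This replaces the computation of the full second-order linearization in \cite{LS}.

We then turn to the sphere. The proof in \cite{LS} decomposes the exact $4$-forms on an n$G_2$-manifold, analyses $d*$ on the summand $d(\Omega^3_1\oplus\Omega^3_7)$, and subtracts bounds for the resulting multiplicities from those of the whole spectrum \cite{Bar}. We need none of these steps. Instead we write down one eigenform for each $n$ and observe that it is a highest weight vector for $\Spin(7)$.

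Finally, in \S\ref{sec:3Sas} we obtain Theorem \ref{thm:3Sas} from the same factorization and the eigenvalues of one $2\times2$ matrix. The nonlinear ODE system which is derived and linearized in \cite{LS} never has to be computed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential forms}
A $G_2$-structure gives orthogonal splittings $\Omega^p=\Omega^p_1\oplus\Omega^p_7\oplus\Omega^p_{27}$ for $p=3,4$, which correspond under the Hodge star. Here
\[
\Omega^3_{27}=\{\sigma\in\Omega^3\mid \sigma\wedge\varphi=0,\ \sigma\wedge\psi=0\},
\]
and the projection onto $\Omega^4_1$ is $\pi_1\xi=\frac17\langle\xi,\psi\rangle\psi$. We have $*^2=1$, and we write
\[
D=d*:\Omega^4\to\Omega^4 .
\]
This operator is formally self-adjoint, its eigenforms with non-zero eigenvalue are exact, and $\Delta=D^2$ on closed $4$-forms. Note that $D\psi=d\varphi$.

\subsection{Linear algebra of \texorpdfstring{$G_2$}{G2}-structures}
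With the orientation fixed, $\psi$ determines $\varphi$. We use two standard facts from \cite{Bry}; see also \cite[\S2 and Proposition 3.1]{AS}. First, the variations of $\psi$ and $\varphi$ are related by
\begin{equation}\label{eq:variation}
\dot\psi=f\psi+\xi\quad\text{with } f\in\Omega^0,\ \xi\in\Omega^4_{27}
\qquad\Longrightarrow\qquad \dot\varphi=\tfrac34f\varphi-*\xi .
\end{equation}
Second, if $K$ denotes the vector dual to a covector $\theta$, then the linear map $\Sym^2\to\Lambda^3$ given by $\theta\otimes\theta\mapsto\theta\wedge(K\hk\varphi)$ sends the trace-free tensors isomorphically onto $\Lambda^3_{27}$.

We extend the metric complex bilinearly, and all operators complex linearly.

\begin{lemma}\label{lem:null}
Let $\theta\neq0$ be a complex covector whose dual vector $K$ satisfies $\theta(K)=0$. Then $\theta\wedge(K\hk\varphi)$ is a non-zero element of $\Lambda^3_{27}\otimes\CC$, and its Hodge dual is $-\theta\wedge(K\hk\psi)$.
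\end{lemma}

\begin{proof}
The first claim holds because $\theta\otimes\theta$ is non-zero and trace-free. For the second, suppose for the moment that $K$ is a real unit vector, and complete $\theta$ to an orthonormal coframe. The map $\alpha\mapsto\theta\wedge(K\hk\alpha)$ projects onto the monomials containing $\theta$, and $*$ exchanges these with the remaining monomials. Hence
\[
*\big(\theta\wedge(K\hk\varphi)\big)=\theta(K)\,\psi-\theta\wedge(K\hk\psi).
\]
Both sides are homogeneous quadratic polynomials in $K$, so this holds for all complex $K$.
\end{proof}

\section{Stability and eigenforms}\label{sec:stability}

\subsection{Factorizing the flow}
The failure of a $G_2$-structure to be n$G_2$ with $\tau_0=\kappa$ is measured by
\[
E=d\varphi-\kappa\psi .
\]

\begin{lemma}\label{lem:factor}
Every co-closed $G_2$-structure satisfies
\begin{equation}\label{eq:factor}
Q(\psi)=\big(D-\tfrac72D\pi_1+\beta\kappa\big)E .
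\end{equation}
\end{lemma}

\begin{proof}
We have $D\psi=d\varphi=E+\kappa\psi$ and $*\pi_1E=(\tau_0-\kappa)\varphi$. The three terms of $Q(\psi)$ in \eqref{eq:flow} are therefore
\[
DE+\kappa(E+\kappa\psi),\qquad (\beta-1)\kappa(E+\kappa\psi)-\tfrac72D\pi_1E,\qquad -\beta\kappa^2\psi ,
\]
and their sum is \eqref{eq:factor}.
\end{proof}

\subsection{The stability criterion}
Suppose now that $d\varphi=\kappa\psi$, so that $Q(\psi)=0$, and let $L$ be the linearization of $Q$ at $\psi$, acting on exact $4$-forms. Since $Q$ commutes with diffeomorphisms, $L$ vanishes on the space $\mathcal G$ of Lie derivatives $\mathcal L_X\psi$.

\begin{definition}
The \emph{index} of $\psi$ counts its unstable directions modulo diffeomorphisms: it is the total multiplicity of the eigenvalues with positive real part of the operator induced by $L$ on $\Omega^4_{\mathrm{exact}}/\mathcal G$. If the index is positive, $\psi$ is \emph{linearly unstable}.
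\end{definition}

\begin{proposition}\label{prop:L}
Let $d\varphi=\kappa\psi$, and let $\xi\in\Omega^4_{27}$ be exact with $D\xi=\kappa\mu\xi$. Then
\begin{equation}\label{eq:L}
L\xi=-\kappa^2(\mu+1)(\mu+\beta)\,\xi\qquad\text{and}\qquad L\psi=-\tfrac14\kappa^2\big(\beta-\tfrac52\big)\psi .
\end{equation}
\end{proposition}

\begin{proof}
Since $E$ vanishes at $\psi$, differentiating \eqref{eq:factor} gives
\[
L\dot\psi=\big(D-\tfrac72D\pi_1+\beta\kappa\big)\dot E,\qquad \dot E=d\dot\varphi-\kappa\dot\psi .
\]
If $\dot\psi=\xi$, then $\dot E=-\kappa(\mu+1)\xi$ by \eqref{eq:variation}, and the operator in brackets multiplies $\xi$ by $\kappa(\mu+\beta)$. If $\dot\psi=\psi$, then $\dot E=-\frac14\kappa\psi$, and the operator multiplies $\psi$ by $\kappa(\beta-\frac52)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By \eqref{eq:L}, an eigenform with $-\beta<\mu<-1$ is an eigenform of $L$ with positive eigenvalue. The span of these forms meets $\mathcal G\subset\ker L$ only in $0$, so it injects into $\Omega^4_{\mathrm{exact}}/\mathcal G$.
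\end{proof}

\begin{remark}
The eigenvalues in \eqref{eq:L} were first found in \cite{LS}, and the linearization of $E$ comes from the deformation theory of \cite{AS}. In \cite{LS} the index is computed after adding a DeTurck term to $L$. That term depends only on the $\Omega^4_1$ and $\Omega^4_7$ components of $\dot\psi$, so it vanishes on our eigenforms. Since the eigenspaces of $D$ are orthogonal, the gauge-fixed operator is positive definite on the span above, and our bounds hold in that formulation too.
\end{remark}

\subsection{The round sphere}
On $\R^8=\CC^4$ let $R$ be the Euler vector field, and consider the Cayley form
\[
\Phi=\tfrac12\omega^2+\operatorname{Re}\Upsilon,\qquad
\omega=\tfrac i2\sum_{j=1}^4 dz_j\wedge d\bar z_j,\qquad
\Upsilon=dz_1\wedge dz_2\wedge dz_3\wedge dz_4 .
\]
Its stabilizer is $\Spin(7)$, which acts by the spin representation and contains $\SU(4)=\Spin(6)$. The standard n$G_2$-structure is given by $\varphi=(R\hk\Phi)|_{S^7}$ and $\psi=\Phi|_{S^7}$, and it satisfies $d\varphi=4\psi$.

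Building spherical harmonics from isotropic linear functions is a classical device; see \cite{Fol} for the harmonic analysis of forms on spheres. We choose two such functions to suit $\Phi$:
\[
z=z_1,\qquad w=\bar z_2,\qquad \theta=z\,dw-w\,dz,\qquad
K=2z_1\frac{\partial}{\partial z_2}-2\bar z_2\frac{\partial}{\partial\bar z_1}.
\]
The vector field $K$ is dual to $\theta$, and $\theta(K)=0$. It belongs to $\mathfrak{su}(4)\otimes\CC$, so it is tangent to $S^7$ and preserves $\varphi$.

\begin{proposition}\label{prop:eigenform}
For each integer $n\geq0$, the form $\xi_n=z^n\,\theta\wedge(K\hk\psi)$ on $S^7$ is a non-zero element of $\Omega^4_{27}\otimes\CC$, and $D\xi_n=-(n+6)\xi_n$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:null} gives the first claim, together with $*\xi_n=-z^n\theta\wedge(K\hk\varphi)$.

On $\CC^4$, the form $K\hk\omega$ is a combination of $dz$ and $dw$, while $K\hk\Upsilon$ is divisible by $dz$ and $K\hk\overline\Upsilon$ by $dw$. Thus $dz\wedge dw\wedge(K\hk\Phi)=0$. Contracting with $R$ and restricting to the sphere, we find
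\[
dz\wedge dw\wedge(K\hk\varphi)=\theta\wedge(K\hk\psi).
\]
We also have $d(z^n\theta)=(n+2)z^n\,dz\wedge dw$, and Cartan's formula turns $\mathcal L_K\varphi=0$ into $d(K\hk\varphi)=-4K\hk\psi$. Therefore
\[
D\xi_n=-d(z^n\theta)\wedge(K\hk\varphi)+z^n\theta\wedge d(K\hk\varphi)=-(n+2)\xi_n-4\xi_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $\mathcal E_n$ be the $-(n+6)$-eigenspace of $D$ in $\Omega^4_{27}$. It consists of exact eigenforms of $\Delta$ with eigenvalue $(n+6)^2$, so it is a finite-dimensional representation of $\Spin(7)$.

The diagonal torus of $\SU(4)$ is a maximal torus of $\Spin(7)$. We use the usual weight coordinates, in which the positive roots are $e_i$ and $e_i\pm e_j$ for $i<j$. The linear functions on $\R^8$ have weights $\frac12(\pm1,\pm1,\pm1)$, and the $z_j$ span a half-spin representation of $\Spin(6)$. We may therefore arrange that $z_1$ and $z_2$ have weights $\frac12(1,1,1)$ and $\frac12(-1,-1,1)$. Then $z$ and $w$ have the two lexicographically highest weights, $\frac12(1,1,1)$ and $\frac12(1,1,-1)$.

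Consequently every positive root vector kills $z$ and sends $w$ to a constant multiple of $z$, so it kills $\theta$. As it preserves the metric and $\psi$, it also kills $K$ and $\xi_n$. Both $\theta$ and $K$ have weight $(1,1,0)$, so $\xi_n\in\mathcal E_n\otimes\CC$ is a highest weight vector of weight
\[
\lambda=\big(\tfrac n2+2,\ \tfrac n2+2,\ \tfrac n2\big).
\]
By Weyl's dimension formula \cite[Corollary 24.6]{FH}, the irreducible representation of $\Spin(7)$ with highest weight $\lambda$ has dimension
\[
\tfrac1{90}\,pqr(p^2-q^2)(p^2-r^2)(q^2-r^2),\qquad (p,q,r)=\lambda+\big(\tfrac52,\tfrac32,\tfrac12\big).
\]
For $(p,q,r)=\frac12(n+9,n+7,n+1)$ this equals $m_n$. Hence $\dim_\R\mathcal E_n=\dim_\CC(\mathcal E_n\otimes\CC)\geq m_n$.

If $0\leq n\leq4$, then $\mu=-\frac14(n+6)$ satisfies $-\beta<-\frac52\leq\mu<-1$. By Theorem \ref{thm:criterion}, the index is at least
\[
m_0+\dots+m_4=168+720+2079+4928+10296=18191.\qedhere
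\]
\end{proof}

\section{3-Sasakian manifolds}\label{sec:3Sas}

\subsection{The two families}
We follow the conventions of \cite[\S2]{KL}. A compact $3$-Sasakian $7$-manifold has orthonormal contact forms $\eta_1,\eta_2,\eta_3$. Their common kernel $\mathcal H$ carries a metric $g_{\mathcal H}$, a volume form $v$ and self-dual $2$-forms $\omega_1,\omega_2,\omega_3$ with $\omega_i\wedge\omega_j=2\delta_{ij}v$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$,
\[
d\eta_i=-2\eta_j\wedge\eta_k-2\omega_i,\qquad d\omega_i=-2\eta_j\wedge\omega_k+2\eta_k\wedge\omega_j .
\]
Set $\eta_{123}=\eta_1\wedge\eta_2\wedge\eta_3$, $u_i=\eta_j\wedge\eta_k\wedge\omega_i$ and $u=u_1+u_2+u_3$. Then
\begin{equation}\label{eq:d}
d\eta_{123}=-2u,\qquad d(\eta_i\wedge\omega_i)=2u-4u_i-4v .
\end{equation}

For $\eps=\pm1$ and constants $a,b,c>0$, the $4$-forms
\begin{equation}\label{eq:family}
\psi_\pm=c^4v-\eps abc^2(u_1+u_2)-a^2c^2u_3
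\end{equation}
define co-closed $G_2$-structures with metric $a^2(\eta_1^2+\eta_2^2)+b^2\eta_3^2+c^2g_{\mathcal H}$ and orientation $\eps\,\eta_{123}\wedge v$. In particular,
\begin{equation}\label{eq:star}
*v=\frac{\eps a^2b}{c^4}\,\eta_{123},\qquad
*u_i=\frac{\eps}{b}\,\eta_i\wedge\omega_i\quad(i=1,2),\qquad
*u_3=\frac{\eps b}{a^2}\,\eta_3\wedge\omega_3 .
\end{equation}
The n$G_2$-structures of Theorem \ref{thm:3Sas} (cf.~\cite{FKMS,KL}) are
\[
\psi_+^\kappa:\quad a=b=\frac{c}{\sqrt5}=\frac{12}{5\kappa},\qquad\qquad
\psi_-^\kappa:\quad a=b=c=\frac4\kappa .
\]
They are multiples of $5v-u$ and $v+u-2u_3$ respectively, and \eqref{eq:d} and \eqref{eq:star} confirm that both satisfy $D\psi=\kappa\psi$.

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm:3Sas}]
Each family \eqref{eq:family} is an open octant in $V=\operatorname{Span}\{v,\,u_1+u_2,\,u_3\}$. For any member of the family, $D$ preserves $V$ by \eqref{eq:d} and \eqref{eq:star}. So does $\pi_1$, because elements of $V$ have constant pointwise inner products. Since $E=(D-\kappa)\psi$, Lemma \ref{lem:factor} gives $Q(\psi)\in V$. Thus the flow restricts to an ODE on the family.

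Now take $\psi=\psi^\kappa_\pm$, and let $W$ be its orthogonal complement in $V$. As $D$ is self-adjoint and $D\psi=\kappa\psi$, the plane $W$ is $D$-invariant. For $\xi\in W$ we have $*\xi\wedge\psi=\langle\xi,\psi\rangle\vol=0$. We also have $*\xi\wedge\varphi=0$, since any two of the forms $\eta_{123}$, $\eta_i\wedge\omega_i$ have zero wedge product. Hence $W\subset\Omega^4_{27}$.

It remains to diagonalize $D$ on $V$. Since $a=b$, \eqref{eq:d} and \eqref{eq:star} show that $\eps aD$ acts by
\[
v\mapsto-2(a/c)^4\,u,\qquad u\mapsto2u-12v,\qquad u-3u_3\mapsto-4(u-3u_3).
\]
Its eigenvalues are $1\pm\sqrt{1+24(a/c)^4}$ and $-4$. Dividing by $\eps a\kappa$, and removing one eigenvalue $1$ to account for $\psi$, gives the eigenvalues $\mu$ of $\kappa^{-1}D$ on $W$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \eps a\kappa & \text{eigenvalues of $\eps aD$ on $V$} & \mu\\ \hline
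\psi^\kappa_+ & \frac{12}5 & \frac{12}5,\ -\frac25,\ -4 & -\frac16,\ -\frac53\\
\psi^\kappa_- & -4 & -4,\ -4,\ 6 & 1,\ -\frac32
\end{array}
\]
None of them is zero, so the eigenforms are exact and Proposition \ref{prop:L} applies. As $\beta>\frac52$, the first value of $\mu$ in each row gives a negative eigenvalue of $L$ and the second gives a positive one. The eigenvalue of $L$ on $\psi$ is negative. Hence $\psi^\kappa_\pm$ is a hyperbolic critical point of the ODE with a one-dimensional unstable manifold. It is therefore linearly and dynamically unstable, with index $1$ in the family.
\end{proof}

\begin{remark}
The eigenforms with $\mu=-\frac53$ and $\mu=-\frac32$ are $u-3u_3$ and $2v-u$ respectively. These are the destabilizing directions $\Psi_+$ and $\Psi_-$ found in \cite{LS}. For a much more extensive study of $*d$ on $3$-Sasakian $7$-manifolds, see \cite{NS}.
\end{remark}

\end{document}
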